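\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\defeq}{\vcentcolon=}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of the $L^p$-Santal\'o inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berndtsson, Mastrantonis, and Rubinstein proved an $L^p$-Santal\'o inequality for symmetric convex bodies, and Mastrantonis extended it to all convex bodies. This article gives a short proof of the general inequality, for all $p\in(0,\infty]$ at once, assuming neither the symmetric case nor the classical Santal\'o inequality. H\"older's inequality and Pr\'ekopa's theorem reduce a Steiner symmetrization to a question about one log-concave function of two variables. Once a translation has made two suprema equal, the answer comes from comparing three parallel chords of a planar convex set. The argument also shows that, for finite $p$, equality holds only for ellipsoids.
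\end{abstract}

\section{Introduction}

In this article, we give a short proof of the Santal\'o inequality for $L^p$-Mahler volumes. Let $K\subset\R^n$ be a convex body, that is, a compact convex set with non-empty interior. For a bounded measurable function $f$ on $K$, write
\[
\|f\|_{p,K}\defeq\left(\int_K|f(x)|^p\frac{\dif x}{|K|}\right)^{\frac1p},\qquad p\in(0,\infty),
\]
and let $\|f\|_{\infty,K}$ be the essential supremum of $|f|$. The \textit{$L^p$-support function} and the \textit{$L^p$-Mahler volume} of Berndtsson--Mastrantonis--Rubinstein \cite{BMR} are
\[
h_{p,K}(y)\defeq\log\big\|e^{\langle\,\cdot\,,y\rangle}\big\|_{p,K}
\quad\text{and}\quad
\M_p(K)\defeq|K|\int_{\R^n}e^{-h_{p,K}(y)}\dif y.
\]
Thus $h_{\infty,K}$ is the usual support function. One has $\M_p(K)=n!|K||K^{\circ,p}|$, where $K^{\circ,p}$ is the $L^p$-polar body \cite[Theorem 1.2]{BMR}, but this body will not be needed. A change of variables shows that $\M_p$ is $GL(n,\R)$-invariant and that
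\begin{equation}\label{translation}
\M_p(K-x)=|K|\int_{\R^n}e^{\langle x,y\rangle-h_{p,K}(y)}\dif y,\qquad x\in\R^n.
\end{equation}
Let $B_2^n$ be the Euclidean unit ball. The result to be proved is due to Mastrantonis.

\begin{theorem}{\upshape\cite[Theorem 1.2]{M}}\label{main}
Let $p\in(0,\infty]$. Every convex body $K\subset\R^n$ satisfies
\begin{equation}\label{mainIneq}
\inf_{x\in\R^n}\M_p(K-x)\leq\M_p(B_2^n).
\end{equation}
\end{theorem}

The case $p=\infty$ is Santal\'o's inequality \cite{santalo}. The symmetric case is \cite[Theorem 1.6]{BMR}, and Guo--Wang reproved it in the language of shadow systems \cite{GW}. Functional analogues have been obtained by heat flow \cite{NT,CFL,M2}. Their extremizers are Gaussians, so applying them to indicator functions does not give the sharp bound \eqref{mainIneq} (see \cite[\S1]{CFL}).

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{M}, modeled on Meyer--Pajor \cite{MP} and Meyer--Reisner \cite{MR}. There, before each Steiner symmetrization, the body is positioned using the theory of the $L^p$-Santal\'o point, and a comparison with the classical polar yields a translation that bisects the volume of $K^{\circ,p}$. An inequality between $L^p$-support functions is computed from the log-convexity of $\sinh(t)/t$. It is carried to norms by a weighted form of Ball's harmonic mean inequality \cite{ball}, to slices by the Brunn--Minkowski inequality, and to volumes by Ball's inequality again. The symmetric case then finishes the proof.

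We keep from these works the plan of translating and then symmetrizing, and replace the steps just listed by two observations. First, the $L^p$-support functions of $K$ and of its symmetral are restrictions of a single convex function on $\R^{n+1}$. Integrating out $n-1$ variables therefore leaves one log-concave function on the plane. Second, the translation can be chosen to match two \textit{suprema} instead of two volumes. The required inequality then holds on each superlevel set separately, where it says that the middle one of three equally spaced parallel chords of a convex set is at least as long as the average of the other two. Beyond H\"older's inequality, the proof uses only Pr\'ekopa's theorem and the convergence of Steiner symmetrals to a ball.

Both observations have antecedents. The first is an $L^p$ version of Shephard's description of a shadow system as the projections of one body in $\R^{n+1}$ \cite{shephard}, which was applied to polar bodies in \cite{CFPP}. The convexity of $h_{p,K}$ along parallel chord movements is in \cite{GW}. In the second, the substitution $t=1/r$ and the comparison of level sets come from the proof of Ball's inequality (\cite{ball}, see also \cite[Appendix A]{BMR}), where the suprema are matched by a dilation. Letting the translation of $K$ match them makes both the harmonic mean inequality and the bisection unnecessary.

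For $p=\infty$, Petty showed that only ellipsoids give equality in \eqref{mainIneq} \cite{petty}. For finite $p$ the question is left open in \cite[\S1]{M}. The characterization is mentioned in passing in \cite[\S1]{CFL}, but we know of no earlier proof. It follows from the same two observations.

\begin{theorem}\label{equality}
Let $p\in(0,\infty)$. Equality holds in \eqref{mainIneq} if and only if $K$ is an ellipsoid.
\end{theorem}

\bigskip
\noindent\textbf{Organization.}
In \S\ref{outline}, we state the proposition and the two lemmas that make up the proof, and \S\ref{background} records the classical results used. The lemmas are proved in \S\ref{liftSection} and \S\ref{planeSection}, and Theorem \ref{main} in \S\ref{finish}. Theorem \ref{equality} is treated separately in \S\ref{equalitySection}.

\section{Inequality}

\subsection{Outline of the proof of Theorem \ref{main}}\label{outline}

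A convex body in $\R$ is a translate of a dilate of $B_2^1$, so we may assume $n\geq2$. For a unit vector $u$, the \textit{Steiner symmetral} $\sigma_uK$ is obtained by sliding each chord of $K$ parallel to $u$ along its own line until its midpoint lies in $u^\perp$. It is a convex body of the same volume as $K$. As in \cite{M}, the main step is the following monotonicity.

\begin{proposition}\label{monotone}
Let $p\in(0,\infty]$. For every convex body $K\subset\R^n$ and every unit vector $u$,
\[
\inf_{x\in\R^n}\M_p(K-x)\leq\inf_{x\in\R^n}\M_p(\sigma_uK-x).
\]
\end{proposition}

Proposition \ref{monotone} follows from two lemmas. The first places $K$ and its symmetral in one picture.

\begin{lemma}\label{lift}
Let $p\in(0,\infty]$, let $K\subset\R^n$ be a convex body, and let $S\defeq\sigma_{e_n}K$. There is a convex Lipschitz function $\Psi:\R^{n-1}\times\R\times\R\to\R$ such that, for all $(\eta,t)\in\R^{n-1}\times\R$,
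\[
h_{p,K}(\eta,t)=\Psi(\eta,|t|,t)\quad\text{and}\quad h_{p,S}(\eta,t)=\Psi(\eta,|t|,0).
\]
\end{lemma}

The second is what remains to be shown once $\eta$ has been integrated out.

\begin{lemma}\label{plane}
For every log-concave function $w:\R^2\to(0,\infty)$, there is $a\in\R$ such that
\begin{equation}\label{planeIneq}
\int_\R e^{at}w(|t|,t)\dif t\leq\int_\R w(|t|,0)\dif t.
\end{equation}
\end{lemma}

\subsection{Two classical theorems}\label{background}

We use Pr\'ekopa's theorem on marginals and the sphericity theorem of Gross.

\begin{theorem}{\upshape\cite{prekopa}}\label{prekopaThm}
If $F:\R^k\times\R^l\to[0,\infty)$ is log-concave and $w(z)\defeq\int_{\R^k}F(\eta,z)\dif\eta$ is finite for all $z\in\R^l$, then $w$ is log-concave.
\end{theorem}

\begin{theorem}{\upshape\cite[Theorem 9.1]{gruber}}\label{gross}
Let $K\subset\R^n$ be a convex body with $|K|=|B_2^n|$. There are convex bodies $K_j$, each obtained from $K$ by finitely many Steiner symmetrizations, that converge to $B_2^n$ in the Hausdorff metric.
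\end{theorem}

\subsection{\texorpdfstring{Lifting the $L^p$-support function}{Lifting the Lp-support function}}\label{liftSection}

\begin{proof}[Proof of Lemma \ref{lift}]
Write the points of $S$ as $(\xi,s)\in\R^{n-1}\times\R$, and let $(\xi,m(\xi))$ be the midpoint of the chord of $K$ over $\xi$. The function $m$ is bounded and measurable. Set
\begin{equation}\label{PsiDef}
\Psi(\eta,t,v)\defeq\log\big\|e^{\langle\xi,\eta\rangle+st+m(\xi)v}\big\|_{p,S},
\end{equation}
where the norm is taken in the variables $(\xi,s)$. This function is Lipschitz because $(\xi,s,m(\xi))$ is bounded on $S$. It is convex by H\"older's inequality,
\[
\|f^{1-\lambda}g^\lambda\|_{p,S}\leq\|f\|_{p,S}^{1-\lambda}\|g\|_{p,S}^\lambda,\qquad f,g>0,\quad\lambda\in(0,1),
\]
which is valid for every $p\in(0,\infty]$.

Given $(\eta,t)$, choose $\varepsilon=\pm1$ with $\varepsilon t=|t|$. The volume-preserving map $(\xi,s)\mapsto(\xi,m(\xi)+\varepsilon s)$ is a bijection of $S$ onto $K$, and it pulls $\langle\,\cdot\,,(\eta,t)\rangle$ back to $\langle\xi,\eta\rangle+s|t|+m(\xi)t$. This gives the first identity. The map $(\xi,s)\mapsto(\xi,\varepsilon s)$ of $S$ onto itself gives the second.
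\end{proof}

\subsection{An inequality for log-concave functions on the plane}\label{planeSection}

\begin{proof}[Proof of Lemma \ref{plane}]
\textit{Step 1: matching the suprema.} For $a\in\R$, let
\[
A_\pm(a)\defeq\sup_{t>0}\,t^2e^{\pm at}w(t,\pm t)\in(0,\infty].
\]
As suprema of continuous convex functions, $A_\pm$ are convex and lower semicontinuous. If $A_\pm(a)<\infty$, then $e^{\pm at}w(t,\pm t)\to0$ as $t\to\infty$, and by log-concavity the decay is exponential. In that case $A_\pm$ is finite near $a$, and hence continuous at $a$. It follows that $A_\pm:\R\to(0,\infty]$ are continuous.

Clearly, $A_\pm(a)\to\infty$ as $a\to\pm\infty$. Since $\log w$ lies below an affine function, $A_\pm(a)\to0$ as $a\to\mp\infty$. By the intermediate value theorem for $\arctan A_+-\arctan A_-$, we may fix $a$ with
\[
A\defeq A_+(a)=A_-(a)\in(0,\infty].
\]

\textit{Step 2: comparing three chords.} On the half-plane $(0,\infty)\times\R$, consider
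\[
W(t,v)\defeq t^2e^{av}w(t,v)\quad\text{and}\quad P(r,\theta)\defeq(1/r,\theta/r).
\]
The function $W$ is log-concave. The map $P$ is a projective involution of the half-plane, so it takes segments to segments. Therefore $\{W\circ P>c\}=P(\{W>c\})$ is convex for every $c>0$. Denote its horizontal chords by
\[
I_c(\theta)\defeq\{r>0: W(1/r,\theta/r)>c\}.
\]
If $c\geq A$, then $I_c(1)$ and $I_c(-1)$ are both empty. If $c<A$, then both are non-empty intervals, and $I_c(0)\supset\frac12\big(I_c(1)+I_c(-1)\big)$ by convexity. In either case,
\begin{equation}\label{chords}
|I_c(1)|+|I_c(-1)|\leq2|I_c(0)|.
\end{equation}
By Tonelli's theorem and the substitution $t=1/r$,
\[
\int_0^\infty|I_c(\theta)|\dif c=\int_0^\infty W(1/r,\theta/r)\dif r=\int_0^\infty e^{a\theta t}w(t,\theta t)\dif t.
\]
Hence integrating \eqref{chords} over $c>0$ gives \eqref{planeIneq}.
\end{proof}

\subsection{Finishing the proof}\label{finish}

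\begin{proof}[Proof of Proposition \ref{monotone}]
After a rotation, $u=e_n$. Let $S$ and $\Psi$ be as in Lemma \ref{lift}. Take any $x=(x',b)\in\R^{n-1}\times\R$ with $\M_p(S-x)<\infty$, and set
\begin{equation}\label{wDef}
w(t,v)\defeq\int_{\R^{n-1}}e^{\langle x',\eta\rangle-\Psi(\eta,t,v)}\dif\eta>0.
\end{equation}
By \eqref{translation} and Lemma \ref{lift},
\[
\M_p(S-x)=|K|\int_\R e^{bt}w(|t|,0)\dif t=|K|\int_\R\cosh(bt)\,w(|t|,0)\dif t.
\]
In particular, $w$ is finite somewhere, and thus everywhere, because $\Psi$ is Lipschitz. By Theorem \ref{prekopaThm}, $w$ is log-concave. With $a$ given by Lemma \ref{plane}, and since $\cosh\geq1$,
\begin{equation}\label{chain}
\begin{aligned}
\M_p\big(K-(x',a)\big)&=|K|\int_\R e^{at}w(|t|,t)\dif t\\
&\leq|K|\int_\R w(|t|,0)\dif t\leq\M_p(S-x).
\end{aligned}
\end{equation}
Taking the infimum over $x$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
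After a dilation, $|K|=|B_2^n|$. Let $\rho\in(0,1)$. The convex bodies $K_j$ of Theorem \ref{gross} contain $\rho B_2^n$ for large $j$. For such $j$, restricting to $\rho B_2^n$ in the definition of $h_{p,K_j}$ gives
\[
h_{p,K_j}(y)\geq h_{p,B_2^n}(\rho y)+\frac np\log\rho,
\]
where $n/p=0$ if $p=\infty$. Together with Proposition \ref{monotone}, this yields
\[
\inf_{x\in\R^n}\M_p(K-x)\leq\M_p(K_j)\leq\rho^{-n-\frac np}\M_p(B_2^n).
\]
Let $\rho\to1$.
\end{proof}

\section{Equality}\label{equalitySection}

This section is not needed for Theorem \ref{main}. It uses two more classical facts. The first is the Pr\'ekopa--Leindler inequality \cite{prekopa}: if $f_0,f_1,g\geq0$ are integrable on $\R^k$ and $g(\eta)^2\geq f_0(\eta+\zeta)f_1(\eta-\zeta)$ for all $\eta,\zeta$, then $(\int g)^2\geq\int f_0\int f_1$. The second is Brunn's characterization of ellipsoids (see \cite{soltan}): a convex body is an ellipsoid if the midpoints of each family of parallel chords lie in a hyperplane.

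\begin{proof}[Proof of Theorem \ref{equality}]
Since $h_{p,B_2^n}$ is even, \eqref{translation} and $\cosh\geq1$ give $\M_p(B_2^n-x)\geq\M_p(B_2^n)$. By linear invariance, equality holds in \eqref{mainIneq} for all ellipsoids.

Suppose that $K$ is not an ellipsoid, so that $n\geq2$. After a rotation, the midpoints of its chords parallel to $e_n$ lie in no hyperplane. We keep the notation of \S\S\ref{liftSection}--\ref{finish}. By \eqref{translation} and Fatou's lemma, $x\mapsto\M_p(S-x)$ is lower semicontinuous, and it tends to $\infty$ as $|x|\to\infty$. Let $x$ be a minimizer. Theorem \ref{main} gives $\M_p(S-x)\leq\M_p(B_2^n)<\infty$. By \eqref{chain}, it suffices to show that \eqref{planeIneq} is strict for the function $w$ in \eqref{wDef}.

\textit{Step 1: $\Psi$ is strictly convex.} The function $m$ is continuous on the interior of its domain. If it agreed almost everywhere with an affine function $\ell$, then $(\xi,s)\mapsto(\xi,2\ell(\xi)-s)$ would preserve $\mathrm{int}\,K$, hence $K$, and all the midpoints would lie on the graph of $\ell$. Consequently, the exponent in \eqref{PsiDef} is almost everywhere constant on $S$ only when $(\eta,t,v)=0$. Since $p<\infty$, the equality case of H\"older's inequality gives strict convexity.

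\textit{Step 2: $w$ is strictly log-concave.} For $z=(t,v)$, let $f_z(\eta)$ be the integrand in \eqref{wDef}. It is positive, log-concave, and integrable, so it is continuous and vanishes at infinity. Given $z_0\neq z_1$ with midpoint $z$, the supremum
\[
g(\eta)\defeq\sup_{\zeta\in\R^{n-1}}\sqrt{f_{z_0}(\eta+\zeta)f_{z_1}(\eta-\zeta)}
\]
is therefore attained, and Step 1 gives $g<f_z$ everywhere. By the Pr\'ekopa--Leindler inequality, $\sqrt{w(z_0)w(z_1)}\leq\int g<w(z)$.

\textit{Step 3: \eqref{chords} is strict for $0<c<A$.} By \eqref{chain}, the log-concave functions $e^{\pm at}w(t,\pm t)$ are integrable on $(0,\infty)$, so they decay exponentially. Thus $W(t,\pm t)\to0$ both as $t\to0$ and as $t\to\infty$, and
\[
J_\pm\defeq\{r>0:W(1/r,\pm1/r)\geq c\}\supset I_c(\pm1)
\]
are non-empty compact intervals. For $r_\pm\in J_\pm$, the point $P(\frac{r_++r_-}2,0)$ lies on the open segment joining $P(r_+,1)$ and $P(r_-,-1)$, so $W>c$ there by Step 2. The compact interval $\frac12(J_++J_-)$ is thus contained in the open interval $I_c(0)$, and is strictly shorter.

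Both sides of \eqref{planeIneq} are finite, so integrating in $c$ shows that \eqref{planeIneq} is strict.
\end{proof}

\end{document}
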